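\documentclass[12pt]{amsart}

\usepackage{amssymb,fullpage,euscript}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cl}[thm]{Corollary}
\newtheorem{qtn}{Question}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\theoremstyle{definition}
\newtheorem{df}{Definition}

\newcommand{\g}{{\mathfrak g}}
\newcommand{\h}{{\mathfrak h}}
\newcommand{\rr}{{\mathfrak r}}
\newcommand{\be}{{\mathfrak b}}
\newcommand{\te}{{\mathfrak t}}
\newcommand{\ut}{{\mathfrak u}}
\newcommand{\ah}{{\mathfrak a}}
\newcommand{\el}{{\mathfrak l}}
\newcommand{\n}{{\mathfrak n}}
\newcommand{\z}{{\mathfrak z}}
\newcommand{\gt}{\mathfrak}
\newcommand{\gS}{{\EuScript S}}
\newcommand{\gU}{{\EuScript U}}
\newcommand{\gZ}{{\EuScript Z}}
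\newcommand{\gN}{{\EuScript N}}
\newcommand{\gP}{{\EuScript P}}
\newcommand{\gC}{{\EuScript C}}
\newcommand{\gG}{{\EuScript G}}
\newcommand{\oZ}{\overline{\gZ}}
\newcommand{\cz}{{\mathcal Z}}
\newcommand{\ca}{{\mathcal A}}
\newcommand{\cb}{{\mathcal B}}
\newcommand{\cd}{{\mathcal D}}
\newcommand{\co}{{\mathcal O}}
\newcommand{\BP}{{\mathbb P}}
\newcommand{\BA}{{\mathbb A}}
\newcommand{\bbk}{\Bbbk}
\newcommand{\bb}{{\boldsymbol b}}
\newcommand{\PC}{{\sf PC}}
\newcommand{\ggs}{{\sf g.g.s.}}
\newcommand{\Zhr}{\gZ_{\langle\h,\rr\rangle}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\trdeg}{tr.deg}
\DeclareMathOperator{\spe}{Spec}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
\setlength{\parskip}{3pt plus 2pt minus 0pt}

\title[Splittings and Poisson commutative subalgebras]
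{Polynomiality, maximality, and quantisation of Poisson commutative subalgebras related to splittings of $\g$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
To a splitting $\g=\h\oplus\rr$ of a reductive Lie algebra into two spherical subalgebras, Panyushev
and Yakimova attach a Poisson-commutative subalgebra $\Zhr\subset\gS(\g)$. We prove that if $\h^\perp$ and
$\rr^\perp$ contain regular elements, then $\Zhr$ is a polynomial ring, it is maximal, $\gS(\g)$ is free over it, and it
lifts to a commutative subalgebra of the enveloping algebra. No assumption is made on good generating systems or on the
invariants of the two contractions of $\g$. In particular, all horospherical splittings are covered. For
arbitrary spherical $\h$ and $\rr$, we show that $\Zhr$ is complete on every coadjoint orbit, and that
polynomiality implies both maximality and flatness.
\end{abstract}
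\maketitle

\section{Introduction}

\noindent
We work over an algebraically closed field $\bbk$ of characteristic zero, with algebraic Lie algebras and
subalgebras only. Let $G$ be a connected reductive group, $\g=\Lie G$, and $\ell=\rk\g$. The transcendence degree of a
{\it Poisson-commutative\/} (=\,\PC) subalgebra of the symmetric algebra $\gS(\g)$ is at most
$\bb(\g)=\frac12(\dim\g+\ell)$. A source of subalgebras attaining this bound was found by Panyushev and
Yakimova~\cite{bn,PY}. They start from a {\it splitting\/} $\g=\h\oplus\rr$ into complementary subalgebras and
the contractions $\g_{(0)}=\h\ltimes\rr^{\rm ab}$ and $\g_{(\infty)}=\rr\ltimes\h^{\rm ab}$. The splitting is
{\it non-degenerate\/} if both contractions have index $\ell$, which happens exactly when $\h$ and $\rr$ are spherical.
In that case, the Poisson centres $\cz_0$ and $\cz_\infty$ of the contractions, together with the bi-homogeneous components
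of the elements of $\gS(\g)^\g$, generate a \PC\ subalgebra $\Zhr$ of transcendence degree $\bb(\g)$.

Let $H,R\subset G$ be the connected subgroups corresponding to $\h,\rr$, and put
$s_0=\trdeg\bbk(\h^\perp)^H$, $s_\infty=\trdeg\bbk(\rr^\perp)^R$. One always has $s_0+s_\infty\ge\ell$, and equality forces
non-degeneracy~\cite[Theorem\,3.4]{PY}. We call a splitting {\it regular\/} if $s_0+s_\infty=\ell$. The following was known
about the algebras $\Zhr$.

\textbullet\ \ For a regular splitting, $\Zhr$ is a polynomial ring {\bf provided that} $\cz_0$ and $\cz_\infty$ are polynomial
rings~\cite[Theorem\,3.14]{PY}. If $\h$ is solvable and horospherical, the condition on $\cz_0$ is deduced
in~\cite[Theorem\,4.6]{PY} from the existence of a {\it good generating system\/} (=\,\ggs). Such a system need not exist.
For this reason, the splittings attached to the symmetric pairs
$(\gt{sl}_{2n+1},\gt{sl}_n\dotplus\gt{sl}_{n+1}\dotplus\bbk)$ and $(\EuScript E_6,\gt{sl}_6\dotplus\gt{sl}_2)$ are left
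open in~\cite[Section\,6]{PY}.

\textbullet\ \ Maximality of $\Zhr$ is proved in~\cite{bn} for $\g=\be\oplus\ut_-$ and for $\gt{sl}_n=\be\oplus\gt{so}_n$.
Completeness is established there on all regular orbits for $\be\oplus\ut_-$, and on generic orbits in general. A
quantisation is known for $\be\oplus\ut_-$, see~\cite[Section\,7.2]{PY} and cf.~\cite{IKR}.

Three problems are posed in~\cite[Section\,7.2]{PY}: to decide when a polynomial ring $\Zhr$ is maximal, to prove that
$\tau:\g^*\to\spe\Zhr$ is flat in that case, and to quantise $\Zhr$. We solve the first two in general and the third for all
regular splittings. We also remove the hypothesis on $\cz_0$ and $\cz_\infty$ from the polynomiality theorem.

{\bf 1}) \ Our main result is that, for {\bf every} regular splitting, $\Zhr$ is a polynomial ring with explicit generators,
it is a maximal \PC\ subalgebra, and $\gS(\g)$ is a free $\Zhr$-module (Theorem~\ref{thm:main}). Furthermore,
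$\Zhr=\gr\gC$ for a commutative subalgebra $\gC$ of the enveloping algebra $\gU(\g)$ (Theorem~\ref{thm:quant}). This applies to
all horospherical splittings and to the two cases left open.

{\bf 2}) \ For an arbitrary non-degenerate splitting, $\Zhr$ is finitely generated, $\tau$ is surjective and equidimensional,
and $\Zhr$ is complete on {\bf every} coadjoint orbit, singular orbits included (Corollaries~\ref{cl:complete}
and~\ref{cl:fg}). If $\Zhr$ is a polynomial ring, then it is maximal and $\tau$ is flat (Theorem~\ref{thm:max}).

{\bf 3}) \ For a regular splitting of a semisimple $\g$, we compute $\cz_0$ and characterise its polynomiality
(Theorem~\ref{thm:Z0}). It is a polynomial ring in both cases left open in~\cite{PY}. On the other hand, it fails to be one for
some horospherical splittings of each semisimple $\g$ of rank $\ge5$. Thus the hypothesis that we remove is a real restriction.

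{\bf 4}) \ A non-degenerate splitting need not be regular (Example~\ref{ex:nonreg}), contrary to the expectation
of~\cite[Remark\,3.7]{PY}. For such splittings, we do not settle polynomiality or quantisation.

Several ideas come from elsewhere. The isotropy argument of Section~\ref{sect:null} adapts Ginzburg's proof that the
global nilpotent cone is Lagrangian~\cite{Gi}. Conormal varieties were applied to the fibres of a single coisotropy
representation in~\cite{CE}. The counterpart of our flatness result for Mishchenko--Fomenko subalgebras is due to
Moreau~\cite{Mo} and rests on the nilpotent bicone of~\cite{CM}. Proving maximality by a study of critical divisors
follows~\cite{PPY,bn}; the new point is Proposition~\ref{prop:key}, which handles all such divisors uniformly. Deriving a
quantisation from Gaudin algebras goes back to Rybnikov~\cite{Ry}, and reductions of these algebras with respect to a Borel
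subalgebra occur in~\cite{IKR}. We also rely on Knop's theory of invariants for spherical varieties~\cite{kn90,kn94}.

{\bf Some notation}. \\
{\bf --} \ $\g=\ut\oplus\te\oplus\ut_-$ is a triangular decomposition and $\be=\te\oplus\ut$; \\
{\bf --} \ $N=\dim\ut$ and $\bb=\bb(\g)$, so that $\bb=N+\ell$ and $\dim\g=\bb+N$; \\
{\bf --} \ $\g^*$ is identified with $\g$ by an invariant non-degenerate symmetric form $(\ ,\,)$; \\
{\bf --} \ a {\it Hilbert basis\/} of a graded polynomial ring is a set of homogeneous free generators; \\
{\bf --} \ $F_1,\dots,F_\ell$ is a Hilbert basis of $\gS(\g)^\g$ and $d_j=\deg F_j$, so that $\sum_jd_j=\bb$.

\section{Preliminaries on splittings and spherical subalgebras}
\label{sect:prelim}

\subsection{The pencil of a splitting}
Let $\g=\h\oplus\rr$ be a splitting. Put $V_0=\h^\perp$ and $V_\infty=\rr^\perp$. Then $\g=V_0\oplus V_\infty$,
$\gS(\rr)=\bbk[V_0]$, and $\gS(\h)=\bbk[V_\infty]$. A point of $\g$ is always written as $x=\xi+\eta$ with $\xi\in V_0$ and
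$\eta\in V_\infty$. The bi-homogeneous components of $F_j$ are defined by
\[
   F_j(\xi+t\eta)=\sum_{i=0}^{d_j}t^iF_{j,i}(\xi+\eta),\qquad F_{j,i}\in\gS^i(\h)\otimes\gS^{d_j-i}(\rr).
\]
They generate an algebra $\gZ_\times$, which does not depend on the Hilbert basis.

The Lie--Poisson bracket of $\g$ is the sum of the Lie--Poisson brackets $\{\ ,\,\}_0$ and $\{\ ,\,\}_\infty$ of $\g_{(0)}$ and
$\g_{(\infty)}$. Let $\pi_t$ be the Poisson tensor of $\{\ ,\,\}_t=\{\ ,\,\}_0+t\{\ ,\,\}_\infty$, $t\in\BP^1$. The bracket
$\{\ ,\,\}_0$ lowers the $\h$-degree by one, while $\{\ ,\,\}_\infty$ preserves it. Separating degrees in $\{y,F_j\}=0$ gives
\begin{equation}\label{eq:lenard}
   \{y,F_{j,1}\}_0=-\{y,F_{j,0}\}_\infty\qquad(y\in\g).
\end{equation}
For a non-degenerate splitting, let $\gZ=\Zhr$ be the algebra generated by $\gZ_\times$, $\cz_0$, and $\cz_\infty$. We use the
following facts, see~\cite[Section\,3]{bn}, in particular the proof of Theorem~3.2 there, and~\cite[Section\,3]{PY}.

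\begin{thm}[Panyushev--Yakimova]\label{thm:bn}
Suppose that the splitting is non-degenerate.
\begin{itemize}
\item[\sf (i)] The algebra $\gZ$ is commutative with respect to each bracket $\{\ ,\,\}_t$.
\item[\sf (ii)] For $t\ne0,\infty$, one has $\rk\pi_t(\xi+\eta)=2N$ if and only if $\xi+t\eta$ is regular in $\g$.
\item[\sf (iii)] If $\rk\pi_t(x)=2N$ for all $t\in\BP^1$, then the space $\textsl{d}_x\gZ_\times$ of differentials at $x$
has dimension~$\bb$.
\end{itemize}
\end{thm}

\subsection{Invariants of spherical subgroups}
Set
\[
  \ca_0=\bbk[V_0]^H=\gS(\rr)\cap\cz_0,\qquad \ca_\infty=\bbk[V_\infty]^R=\gS(\h)\cap\cz_\infty .
\]
Note that $F_{j,0}=F_j|_{V_0}\in\ca_0$ and $F_{j,d_j}\in\ca_\infty$. For $X=G/H$, restriction to the cotangent space at the
base point identifies $\bbk[T^*X]^G$ with $\ca_0$. Write $\cd(X)$ for the algebra of differential operators on $X$.

\begin{thm}\label{thm:knop}
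Suppose that $H$ is spherical.
\begin{itemize}
\item[\sf (i)] $H$ has finitely many orbits on the flag variety of $G$ \emph{(Brion~\cite{Br}, Vinberg~\cite{Vi})}.
\item[\sf (ii)] $\ca_0$ is a graded polynomial ring in $s_0$ variables, which is integral over
$\bbk[F_{1,0},\dots,F_{\ell,0}]$ \emph{(Knop~\cite[\S\S\,6--7]{kn90})}.
\item[\sf (iii)] $\cd(X)^G$ is commutative, and taking symbols identifies $\gr\cd(X)^G$ with $\ca_0$
\emph{(Knop~\cite{kn94})}.
\end{itemize}
\end{thm}

Here $H$ is not assumed to be reductive; see~\cite[\S\S\,22,\,25]{Ti} for an exposition of Knop's results.

\begin{df}
A splitting of $\g$ is {\it regular\/} if $s_0+s_\infty=\ell$.
\end{df}

\begin{lm}\label{lm:reg}
The following conditions are equivalent:
\begin{enumerate}
\item the splitting is regular;
\item $\h$ and $\rr$ are spherical, and each of $V_0,V_\infty$ contains a regular element of $\g$;
\item generic $H$-orbits in $V_0$ and generic $R$-orbits in $V_\infty$ have dimension $N$.
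\end{enumerate}
\end{lm}
\begin{proof}
The implication (1)$\Rightarrow$(2) is part of~\cite[Theorem\,3.4]{PY}. By Rosenlicht's theorem, $\dim H\xi=\dim\rr-s_0$ for
generic $\xi\in V_0$, and similarly for $R$. This gives (3)$\Rightarrow$(1).

Assume (2). A generic $\xi\in V_0$ is regular, so $\g^\xi$ has the basis $\textsl{d}_\xi F_1,\dots,\textsl{d}_\xi F_\ell$
\cite[Theorem\,9]{ko63}. By Theorem~\ref{thm:knop}{\sf (ii)}, the restrictions of these differentials to $V_0$ span a space of
dimension $s_0$. The kernel of restriction to $V_0$ is $\h$. Hence $\dim\h^\xi=\ell-s_0$ and $\dim H\xi=\dim\h-\ell+s_0$.
Adding the two formulae for $\dim H\xi$, we get $2\dim H\xi=\dim\g-\ell=2N$. The same argument applies to $R$.
\end{proof}

\section{The null-fibre of a non-degenerate splitting}
\label{sect:null}

\noindent
In this section and the next one, the splitting is non-degenerate, but not necessarily regular. Let
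$\tau_\times:\g\to\spe\gZ_\times$ be the natural morphism. Its {\it null-fibre\/} is
\[
  \gN=\{x\mid F_{j,i}(x)=0\ \text{ for all } i,j\}=\{\xi+\eta\mid a\xi+b\eta\ \text{ is nilpotent for all } a,b\in\bbk\}.
\]
For a smooth variety $M$, let $\theta$ denote the canonical $1$-form on $T^*M$.

\begin{lm}\label{lm:conormal}
Let an algebraic group act on $M$ with finitely many orbits. Let $S$ be a smooth variety and $\varphi:S\to T^*M$ a morphism
such that each covector $\varphi(s)$ vanishes on the tangent space to the orbit through its base point. Then
$\varphi^*\theta=0$.
\end{lm}
\begin{proof}
Each component of $S$ has a dense open subset whose image in $M$ lies in a single orbit. Tangent vectors to this subset are sent
to tangent vectors to the orbit, and $\varphi(s)$ vanishes on those.
\end{proof}

Let $\cb$ be the variety of Borel subalgebras of $\g$. Then $T^*\cb=\{(y,\be')\mid y\in(\be')^\perp\}$. The value of the
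covector $(y,\be')$ on the tangent vector $u{\cdot}\be'$, $u\in\g$, is $(y,u)$.

\begin{thm}\label{thm:iso}
For every nilpotent orbit $\co\subset\g$, one has $\dim(\gN\cap\co)\le\frac12\dim\co$. In particular, $\dim\gN\le N$.
\end{thm}
\begin{proof}
Let $S$ be a smooth dense open subset of an irreducible component of $\gN\cap\co$. We will shrink $S$ and show that it is isotropic
for the Kirillov--Kostant form of $\co$.

\textbullet\quad {\it A family of Borel subalgebras.} Put $K=\bbk(S)$ and let $\xi+\eta\in\g\otimes K$ be the generic point of
$S$. Then $\xi+t\eta$ is a nilpotent element of $\g\otimes K(t)$. By the Jacobson--Morozov theorem over $K(t)$, it lies in the
nilradical of a parabolic subalgebra defined over $K(t)$. Since $G$ is split, this parabolic subalgebra contains a Borel
subalgebra defined over $K(t)$~\cite{BT}. We obtain a $K(t)$-point of $\cb$ whose nilradical contains $\xi+t\eta$. As $\cb$ is
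projective, this point extends to a morphism $\BP^1_K\to\cb$. After shrinking $S$, we therefore have a morphism
$\beta:S\times\BP^1\to\cb$ such that
\[
    a\xi+b\eta\in\beta(x,a{:}b)^\perp\qquad\text{for all } x=\xi+\eta\in S \text{ and } (a,b)\ne(0,0).
\]
Indeed, this is a closed condition that holds at the generic point. Define
\[
   \varphi_{a,b}:S\to T^*\cb,\qquad x\mapsto\bigl(a\xi+b\eta,\ \beta(x,a{:}b)\bigr).
\]

\textbullet\quad {\it The forms $\varphi_{a,b}^*\theta$ vanish.} Fix $x\in S$ and $v\in T_xS$. The function
$(a,b)\mapsto(\varphi_{a,b}^*\theta)(v)$ is regular on $\BA^2\setminus\{0\}$ and homogeneous of degree one. Hence it is linear:
\[
    \varphi_{a,b}^*\theta=a\,\varphi_{1,0}^*\theta+b\,\varphi_{0,1}^*\theta .
\]
Since $\xi\in\h^\perp$, the covectors $\varphi_{1,0}(x)$ are conormal to the $H$-orbits in $\cb$. These orbits are finite in
number, so $\varphi_{1,0}^*\theta=0$ by Lemma~\ref{lm:conormal}. Using $R$, we get $\varphi_{0,1}^*\theta=0$. Thus
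$\varphi_{1,1}^*\theta=0$.

\textbullet\quad {\it Isotropy.} Choose $e\in\co\cap\ut$ and put $\tilde S=\{g\in G\mid g{\cdot}e\in S\}$. The map
$\nu:\tilde S\to S$, $g\mapsto g{\cdot}e$, is smooth and surjective. Consider the morphism
\[
   \tilde S\to T^*\cb\times T^*\cb,\qquad g\mapsto\bigl(\varphi_{1,1}(g{\cdot}e),\ (-g{\cdot}e,\,g{\cdot}\be)\bigr).
\]
The two covectors are given by opposite elements of $\g$. Hence the image is conormal to the orbits of the diagonal action of $G$
on $\cb\times\cb$, of which there are finitely many. The pull-back of $\theta$ from the second factor is $-\lambda|_{\tilde S}$,
where $\lambda$ is the left-invariant $1$-form on $G$ with value $(e,\cdot)$ at the identity. By Lemma~\ref{lm:conormal},
$\lambda|_{\tilde S}=\nu^*\varphi_{1,1}^*\theta=0$. Up to sign, $\textsl{d}\lambda$ is the pull-back of the Kirillov--Kostant
form under $G\to\co$. Since $\nu$ is a surjective submersion, that form vanishes on $S$, and $\dim S\le\frac12\dim\co$.

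Finally, $\gN$ lies in the union of the finitely many nilpotent orbits, and each of them has dimension at most $2N$.
\end{proof}

Recall that a \PC\ subalgebra is {\it complete\/} on an orbit $\co$ if its restriction to $\co$ has the largest possible
transcendence degree, namely $\frac12\dim\co$.

\begin{cl}\label{cl:complete}
Let $\Phi$ be a fibre of $\tau_\times$. Then $\dim\Phi\le N$, and $\dim(\Phi\cap\co)\le\frac12\dim\co$ for every $G$-orbit
$\co\subset\g$. Consequently, $\gZ_\times$ and $\gZ$ are complete on every coadjoint orbit.
\end{cl}
\begin{proof}
For a non-empty closed subset $Z\subset\g$, let $\mathsf KZ$ be the zero set of the top-degree components of the polynomials
vanishing on $Z$. It is standard that $\dim\mathsf KZ=\dim Z$, see~\cite{BK}. We have $\mathsf K\Phi\subset\gN$, which proves the
first assertion.

The cone $\mathsf K\overline\co$ is $G$-stable and consists of nilpotent elements, because the $F_j$ are constant on $\co$. So it
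is a finite union of nilpotent orbits of dimension at most $\dim\co$. Since
$\mathsf K(\Phi\cap\overline\co)\subset\gN\cap\mathsf K\overline\co$, Theorem~\ref{thm:iso} gives the second assertion. It follows
that $\dim\tau_\times(\co)\ge\frac12\dim\co$.
\end{proof}

\section{The algebraic closure of $\gZ_\times$ and maximality}
\label{sect:max}

\noindent
By Corollary~\ref{cl:complete}, $\trdeg\gZ_\times\ge\dim\g-N=\bb$, and equality holds because $\gZ_\times$ is \PC. Let $\oZ$ be
the set of elements of $\gS(\g)$ that are algebraic over $\gZ_\times$. Every \PC\ subalgebra containing $\gZ_\times$ lies in
$\oZ$; in particular, $\gZ\subset\oZ$. A derivation that kills $\gZ_\times$ also kills $\oZ$. Applying this twice, we see that
$\oZ$ is commutative for all brackets $\{\ ,\,\}_t$. Thus, {\it $\oZ$ is the unique maximal \PC\ subalgebra containing
$\gZ_\times$}.

\begin{lm}\label{lm:closure}
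The algebra $\oZ$ is graded, finite over $\gZ_\times$, and factorial. The morphism $\rho:\g\to\spe\oZ$ is surjective, and all
its fibres have pure dimension $N$.
\end{lm}
\begin{proof}
Let $L$ be the algebraic closure in $\bbk(\g)$ of the fraction field of $\gZ_\times$, so that $\oZ=L\cap\gS(\g)$. Let $\gZ'$ be the
integral closure of $\gZ_\times$ in $L$. It is a normal domain with fraction field $L$, finite over $\gZ_\times$. Since $\gS(\g)$ is
normal, $\gZ'$ is also the integral closure of $\gZ_\times$ in $\gS(\g)$, and hence is graded. Put $Y=\spe\gZ'$ and consider
$\rho:\g\to Y$.

The non-empty fibres of $\rho$ lie in fibres of $\tau_\times$, so they have pure dimension $N=\dim\g-\dim Y$. As $\gN$ is a cone
of dimension at most $N$, there is a linear subspace $E\subset\g$ of dimension $\bb$ with $E\cap\gN=\{0\}$. By the graded Nakayama
lemma, $\rho|_E:E\to Y$ is finite. It is then surjective for dimension reasons, and so is $\rho$.

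It follows that each prime divisor of $Y$ is dominated by a prime divisor of $\g$, and that each prime divisor of $\g$ dominates either
$Y$ or a prime divisor of $Y$. Hence the pull-back $\rho^*$ of Weil divisors is defined and injective, it satisfies
$\rho^*\dv_Y(f)=\dv_\g(f)$ for $f\in L^\times$, and $\rho^*D$ is effective only if $D$ is. In particular, an element of
$L\cap\gS(\g)$ has no poles on $Y$. Thus $\oZ=\gZ'$.

Let $D\subset Y$ be a prime divisor and $m$ the degree of $E\to Y$. The pull-back of $D$ to the affine space $E$ is principal, and
its push-forward is $mD$. Therefore $mD=\dv_Y(f)$ for some $f\in\oZ$. Also $\rho^*D=\dv_\g(p)$ for some $p\in\gS(\g)$. Then
$p^m\in\bbk^\times f$, whence $p\in\oZ$ and $D=\dv_Y(p)$. So $\oZ$ is factorial.
\end{proof}

Since $\gZ_\times\subset\gZ\subset\oZ$, we obtain

\begin{cl}\label{cl:fg}
For any non-degenerate splitting, $\gZ$ is a finite $\gZ_\times$-module, hence a finitely generated algebra. The morphism
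$\tau:\g^*\to\spe\gZ$ is surjective, and its fibres have pure dimension $N$.
\end{cl}

The map $\tau_\times$ can have critical divisors. The next result controls them.

\begin{prop}\label{prop:key}
Let $p$ be an irreducible element of $\oZ$. Then at least one of the following holds:
\begin{itemize}
\item[\sf (a)] $p$ has an irreducible factor $q$ in $\gS(\g)$ such that $\dim\textsl{d}_x\gZ_\times=\bb$ at a generic point $x$ of
$\{q=0\}$;
\item[\sf (b)] $p\in\cz_0$ or $p\in\cz_\infty$.
\end{itemize}
For a regular splitting, {\sf (b)} can be replaced with the condition that $p\in\ca_0$ or $p\in\ca_\infty$.
\end{prop}
\begin{proof}
Put $\Sigma_t=\{x\mid\rk\pi_t(x)<2N\}$. By non-degeneracy, $\Sigma_0$ and $\Sigma_\infty$ are proper closed subsets of $\g$. The
singular elements of $\g$ form a subset of codimension at least $3$. So, by Theorem~\ref{thm:bn}{\sf (ii)}, the closure of
$\bigcup_{t\ne0,\infty}\Sigma_t$ has codimension at least $2$.

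Suppose that {\sf (a)} fails. By Theorem~\ref{thm:bn}{\sf (iii)}, each irreducible factor of $p$ then defines a component of
$\Sigma_0$ or of $\Sigma_\infty$. Write $p=p_0p_\infty$, where the factors of $p_0$ define components of $\Sigma_0$ and those of
$p_\infty$ define components of $\Sigma_\infty$.

The components of $\Sigma_0$ are stable under the coadjoint action of the connected group $H\ltimes\exp(\rr^{\rm ab})$. Hence $p_0$
is a semi-invariant of this group, and its weight is trivial on the unipotent subgroup $\exp(\rr^{\rm ab})$. The same applies to
$p_\infty$. Thus, there are linear functions $\chi_0,\chi_\infty$ on $\g$ such that
\[
   \{y,p_0\}_0=\chi_0(y)\,p_0,\quad \{y,p_\infty\}_\infty=\chi_\infty(y)\,p_\infty\quad(y\in\g),\qquad
   \chi_0|_\rr=0,\quad\chi_\infty|_\h=0 .
\]
Consider the invariant $C(x)=\frac12(x,x)$. Then $\textsl{d}_xC=x$, and $\{C,\cdot\}_0=-\{C,\cdot\}_\infty$ because $C$ is central
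for the sum of the two brackets. Regarding $\chi_0,\chi_\infty$ as polynomial functions on $\g$, we get
\[
   \{C,p_0\}_0=\chi_0\,p_0,\qquad \{C,p_\infty\}_0=-\{C,p_\infty\}_\infty=-\chi_\infty\,p_\infty .
\]
Both $C$ and $p$ belong to $\oZ$. Therefore
\[
   0=\{C,p\}_0=(\chi_0-\chi_\infty)\,p .
\]
So $\chi_0=\chi_\infty$ vanishes on both $\h$ and $\rr$, i.e., it is zero. This means that $p_0\in\cz_0$ and
$p_\infty\in\cz_\infty$. In particular, $p_0,p_\infty\in\oZ$. As $p$ is irreducible in $\oZ$, one of the two factors is constant,
and {\sf (b)} follows.

Now let the splitting be regular. The form $\pi_0(\xi+\eta)$ vanishes on $\rr\times\rr$. Its restriction to $\h\times\rr$ is the
pairing $(y,y')\mapsto([\xi,y],y')$, which has rank $\dim H\xi$. Hence $\rk\pi_0(\xi+\eta)\ge2\dim H\xi$. By Lemma~\ref{lm:reg},
$\Sigma_0\subset Z\times V_\infty$ for a proper closed subset $Z\subset V_0$. Every divisor contained in $\Sigma_0$ is therefore
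pulled back from $V_0$, and $p_0\in\gS(\rr)\cap\cz_0=\ca_0$. Similarly, $p_\infty\in\ca_\infty$.
\end{proof}

\begin{prop}\label{prop:crit}
Let $\gP$ be a graded polynomial subring with $\gZ_\times\subset\gP\subset\gZ$. Assume that either $\gP=\gZ$, or the splitting is
regular and $\gP$ contains $\ca_0$ and $\ca_\infty$. Then $\gP=\oZ$, and $\gS(\g)$ is a free $\gP$-module.
\end{prop}
\begin{proof}
A Hilbert basis of $\gP$ has $\bb$ elements. Their common zeros lie in $\gN$, which has codimension at least $\bb$. So they form a
regular sequence, and $\gS(\g)$ is free over $\gP$.

We show that the finite morphism $\spe\oZ\to\spe\gP\simeq\BA^{\bb}$ is unramified in codimension one. By Lemma~\ref{lm:closure}, a
height one prime of $\oZ$ is generated by an irreducible element $p$. Its intersection with $\gP$ has height one, so it is $f\gP$
for an irreducible $f\in\gP$. We have to check that $p^2$ does not divide $f$ in $\oZ$. Apply Proposition~\ref{prop:key}.

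In case {\sf (a)}, the divisor $\{q=0\}\subset\g$ dominates the hypersurface $\{f=0\}\subset\BA^\bb$, since $\g\to\BA^\bb$ is
equidimensional. A generic point $x$ of $\{q=0\}$ is thus sent to a smooth point of this hypersurface, and $\g\to\BA^\bb$ is a
submersion at $x$. Hence $\textsl{d}_xf\ne0$. So $q^2$ does not divide $f$, and neither does $p^2$.

In case {\sf (b)}, our assumption gives $p\in\gP$. Then $f$ divides $p$, and again $p^2$ cannot divide $f$.

As $\spe\oZ$ is normal and $\BA^\bb$ is smooth, the Zariski--Nagata purity theorem~\cite[Exp.\,X, 3.1]{SGA} shows that
$\spe\oZ\to\BA^\bb$ is \'etale. Let $\gP_+$ be the ideal of $\gP$ generated by the Hilbert basis. The algebra $\oZ/\gP_+\oZ$ is reduced,
finite-dimensional, and graded, with $\bbk$ in degree zero. Hence it equals $\bbk$, and $\oZ=\gP$ by the graded Nakayama lemma.
\end{proof}

Taking $\gP=\gZ$, we answer Question~1 and solve Problem~2 of~\cite[Section\,7.2]{PY} for the algebras $\Zhr$.

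\begin{thm}\label{thm:max}
Let $\g=\h\oplus\rr$ be a non-degenerate splitting such that $\Zhr$ is a graded polynomial ring. Then $\Zhr$ is a maximal \PC\
subalgebra of $\gS(\g)$, and $\gS(\g)$ is a free $\Zhr$-module. In particular, $\tau$ is flat.
\end{thm}

\section{Regular splittings and their quantisation}
\label{sect:reg}

\subsection{Free generators}
We can now prove polynomiality without any knowledge of $\cz_0$ and $\cz_\infty$.

\begin{thm}\label{thm:main}
Let $\g=\h\oplus\rr$ be a splitting with $s_0+s_\infty=\ell$. Then
\begin{itemize}
\item[\sf (i)] $\Zhr$ is a polynomial ring, freely generated by a Hilbert basis of $\ca_0$, a Hilbert basis of $\ca_\infty$, and
the components $F_{j,i}$ with $1\le j\le\ell$ and $0<i<d_j$;
\item[\sf (ii)] $\Zhr$ is a maximal \PC\ subalgebra of $\gS(\g)$;
\item[\sf (iii)] $\gS(\g)$ is a free $\Zhr$-module.
\end{itemize}
\end{thm}
\begin{proof}
Let $\gP\subset\gZ$ be generated by the elements listed in {\sf (i)}. By Theorem~\ref{thm:knop}{\sf (ii)}, their number is
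\[
    s_0+s_\infty+\sum_{j=1}^\ell(d_j-1)=\ell+N=\bb .
\]
Since $F_{j,0}\in\ca_0$ and $F_{j,d_j}\in\ca_\infty$, we have $\gZ_\times\subset\gP$. Hence $\trdeg\gP=\bb$, and the listed
elements are algebraically independent. By Proposition~\ref{prop:crit}, $\gP=\gZ=\oZ$ and $\gS(\g)$ is free over $\gP$.
\end{proof}

\subsection{Quantisation}
We need the two-point Gaudin algebra of Feigin, Frenkel, and Reshetikhin.

\begin{thm}[{\cite{FFR}, \cite[Sections\,3 and 5]{Ry}}]\label{thm:gaudin}
There is a commutative subalgebra $\gG\subset(\gU(\g)\otimes\gU(\g))^G$ such that, for all $i$ and $j$, the coefficient of $t^i$ in
$F_j(y_1+ty_2)\in\bbk[\g\times\g][t]$ is the symbol of an element of $\gG$.
\end{thm}

In the notation of~\cite{Ry}, $\gG$ contains elements $S_j(w;z_1,z_2)$ with symbols
$F_j\bigl(\frac{y_1}{w-z_1}+\frac{y_2}{w-z_2}\bigr)$, and the required elements are linear combinations of these for different
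values of $w$. The construction is defined over $\mathbb Q$, so it is available over $\bbk$. If $\g$ is not semisimple, one adjoins
the centre of $\g\dotplus\g$.

\begin{thm}\label{thm:quant}
For every regular splitting, there is a commutative subalgebra $\gC\subset\gU(\g)$ with $\gr\gC=\Zhr$. It is a maximal commutative
subalgebra of $\gU(\g)$.
\end{thm}
\begin{proof}
Put $X=G/H$ and $X'=G/R$. The action of $G\times G$ gives a homomorphism $\gU(\g)\otimes\gU(\g)\to\cd(X\times X')$. Let $\tilde\gC$
be the algebra generated by the image of $\gG$ and by the subalgebras $\cd(X)^G$ and $\cd(X')^G$, acting on the respective factors.
All its elements are invariant under the diagonal action of $G$.

The algebras $\cd(X)^G$ and $\cd(X')^G$ are commutative by Theorem~\ref{thm:knop}{\sf (iii)}, and they commute with each other.
Their elements are $G\times G$-invariant, so they also commute with the image of $\gU(\g)\otimes\gU(\g)$. Thus $\tilde\gC$ is
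commutative.

Consider the equivariant morphism $\iota:G\to X\times X'$, $g\mapsto(gH,gR)$. Its differential at the identity is the map
$\g\to\g/\h\oplus\g/\rr$, which is bijective. Hence $\iota$ is \'etale, and differential operators can be pulled back along it.
The pull-back is a homomorphism of filtered algebras, compatible with symbols. It sends $G$-invariant operators to left-invariant
operators on $G$, i.e., to elements of $\gU(\g)$. Let $\gC\subset\gU(\g)$ be the image of $\tilde\gC$.

The cotangent space of $X\times X'$ at the base point is $V_0\times V_\infty$, and $\iota$ identifies it with $\g^*=\g$ via
$(\xi,\eta)\mapsto\xi+\eta$. So if an invariant operator has order at most $d$, then the degree $d$ symbol of its image in $\gU(\g)$
is the restriction of its own degree $d$ symbol to $V_0\times V_\infty$. By Theorem~\ref{thm:knop}{\sf (iii)}, we obtain
$\ca_0,\ca_\infty\subset\gr\gC$.

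On the same cotangent space, the moment map of $G\times G$ is, up to sign, the inclusion $V_0\times V_\infty\subset\g\times\g$.
Hence the elements of $\gG$ in Theorem~\ref{thm:gaudin} yield the symbols $\pm F_{j,i}$. By Theorem~\ref{thm:main}{\sf (i)},
$\gZ\subset\gr\gC$. Since $\gr\gC$ is \PC\ and $\gZ$ is maximal, $\gr\gC=\gZ$.

The same reasoning gives $\gr\gC'=\gZ$ for any commutative $\gC'\supset\gC$, whence $\gC'=\gC$.
\end{proof}

\section{Horospherical and semi-horospherical splittings}
\label{sect:horo}

\subsection{The algebras $\Zhr$}
An involution of $\g$ is {\it $S$-regular\/} if its $(-1)$-eigenspace contains regular semisimple elements.

\begin{cl}\label{cl:examples}
Consider a non-degenerate splitting in which each summand is either solvable or the fixed-point subalgebra of an $S$-regular
involution. Then Theorems~\ref{thm:main} and~\ref{thm:quant} apply to it.
\end{cl}
\begin{proof}
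A solvable subalgebra lies in a Borel subalgebra, so its orthogonal complement contains regular nilpotent elements. For a
fixed-point subalgebra, the orthogonal complement is the $(-1)$-eigenspace of the involution. Now use Lemma~\ref{lm:reg}.
\end{proof}

This covers all the splittings of~\cite[Sections\,4--6]{PY}, including the four items of Table~1 there. It also shows that
$\gZ_{\langle\be,\g_0\rangle}$ is maximal for the involution of maximal rank of any simple $\g$, as was expected in~\cite{bn}.

Suppose that $\h=\te_1\oplus\ut$, where $\te_1\subset\te$, is a summand of a regular splitting. Let $\ah$ be the orthogonal
complement of $\te_1$ in $\te$. Then $V_0=\ah\oplus\ut$, and $H$ acts trivially on $V_0/\ut\simeq\ah$. The subalgebra
$\bbk[\ah]\subset\ca_0$ is algebraically closed in $\bbk[V_0]$ and has transcendence degree $\dim V_0-N=s_0$. Therefore
\begin{equation}\label{eq:A0}
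    \ca_0=\bbk[\ah]\quad\text{and}\quad F_{j,0}=F_j|_\ah .
\end{equation}
A {\it horospherical splitting\/} is given by $\h_+=\te_1\oplus\ut$ and $\h_-=\te_0\oplus\ut_-$, where $\te=\te_0\oplus\te_1$.
Here \eqref{eq:A0} says that $\ca_0=\gS(\te_0)$, and likewise $\ca_\infty=\gS(\te_1)$. Thus we get

\begin{cl}\label{cl:horo}
For every horospherical splitting, $\gZ_{\langle\h_+,\h_-\rangle}$ is freely generated by a basis of\/ $\te$ and the components
$F_{j,i}$ with $0<i<d_j$.
\end{cl}

\subsection{Symmetric invariants of the contraction}
For the rest of this section, $\g$ is semisimple and the splitting is regular. Let $a_1,\dots,a_s$, where $s=s_0$, be a Hilbert
basis of $\ca_0$, and put $f_j=F_{j,1}$. As $d_j\ge2$, the elements $a_i$ and $f_j$ are among the free generators of
Theorem~\ref{thm:main}. The $s\times\ell$ matrix $J=(\partial F_{j,0}/\partial a_i)$ over $\ca_0$ has rank $s$ by
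Theorem~\ref{thm:knop}{\sf (ii)}. Define $\ca_0$-linear derivations of $\ca_0[f_1,\dots,f_\ell]$ and a graded $\ca_0$-module of rank
$\ell-s$ by
\[
   D_i=\sum_{j=1}^\ell J_{ij}\frac{\partial}{\partial f_j}\quad(1\le i\le s),\qquad
   M=\Bigl\{\sum_jm_jf_j\ \Big|\ m\in\ca_0^{\,\ell},\ Jm=0\Bigr\}\simeq\ker J .
\]

\begin{thm}\label{thm:Z0}
{\sf (i)} $\cz_0=\{P\in\ca_0[f_1,\dots,f_\ell]\mid D_1P=\dots=D_sP=0\}$. \\
{\sf (ii)} $\cz_0$ is a polynomial ring if and only if $M$ is a free $\ca_0$-module. In that case, it is freely generated by
$a_1,\dots,a_s$ and a basis of $M$.
\end{thm}
\begin{proof}
{\sf (i)} Denote the right-hand side by $\mathcal E$. For $y\in\g$ and $P\in\ca_0[f_1,\dots,f_\ell]$, Eq.~\eqref{eq:lenard} and
the chain rule give
\[
    \{y,P\}_0=-\sum_{i=1}^s(D_iP)\,\{y,a_i\}_\infty .
\]
Hence $\mathcal E\subset\cz_0$. Let $K$ be the fraction field of $\ca_0$. A linear change of the variables $f_j$ over $K$ shows that
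$\mathcal E\otimes_{\ca_0}K$ is the polynomial ring over $K$ on a basis of $M\otimes_{\ca_0}K$. So $\trdeg\mathcal E=\ell$. Since
$\g_{(0)}$ has index $\ell$, the algebra $\cz_0$ is algebraic over $\mathcal E$.

Being the common kernel of derivations, $\mathcal E$ is algebraically closed in $\ca_0[f_1,\dots,f_\ell]$. By
Theorem~\ref{thm:main}{\sf (i)}, the latter ring is algebraically closed in $\gZ$, which contains $\cz_0$. Thus $\cz_0=\mathcal E$.

{\sf (ii)} Suppose that $M$ is free. Any $P\in\cz_0$ is uniquely a polynomial, with coefficients in $K$, in a basis of $M$. Let
$\gt p\subset\ca_0$ be a prime of height one. The module $\ca_0^{\,\ell}/\ker J$ is torsion-free, so it becomes free over
$(\ca_0)_{\gt p}$. Hence our basis of $M$ extends to a basis of $\bigoplus_j(\ca_0)_{\gt p}f_j$, and the coefficients of $P$ lie in
$(\ca_0)_{\gt p}$. As this holds for all $\gt p$, they lie in $\ca_0$.

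Conversely, suppose that $\cz_0$ is a polynomial ring. Since it is bi-graded, it has bi-homogeneous free generators. Its parts of
$\h$-degree $0$ and $1$ are $\ca_0$ and $M$. So the generators of $\h$-degree $1$ form a basis of $M$ over $\ca_0$.
\end{proof}

\begin{cl}\label{cl:small}
If $s_0\le2$ or $s_0\ge\ell-1$, then $\cz_0$ is a polynomial ring.
\end{cl}
\begin{proof}
The graded module $M$ is the kernel of a map between free modules, so it is reflexive. A reflexive graded module over a polynomial
ring is free if the ring has dimension at most $2$ or the module has rank at most $1$.
\end{proof}

\subsection{$\g=\EuScript E_6$ and $\g=\gt{sl}_{2n+1}$}
Let $\g=\h\oplus\g_0$ be one of the two splittings left open in~\cite[Section\,6]{PY}. In both, $\ut\subset\h\subset\be$ and $\h$
has no \ggs\ We show that $\cz_0$ is nevertheless a polynomial ring.

For $\EuScript E_6$, one has $s_0=\dim\ah=2$, and Corollary~\ref{cl:small} applies.

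For $\gt{sl}_{2n+1}$, one has $\ell=2n$, $s_0=n$, and
\[
   \ah=\Bigl\{\diag(c_n,\dots,c_1,c_0,c_1,\dots,c_n)\ \Big|\ c_0=-2\sum_{i=1}^n c_i\Bigr\},
\]
see~\cite[Section\,6.2]{PY}. By~\eqref{eq:A0}, we may take $a_i=c_i$. Let the $F_j$ be the coefficients of the characteristic
polynomial, and put $u(\lambda)=\prod_{i=1}^n(\lambda-c_i)$ and
\[
  \psi_0(\lambda)=\lambda^{2n+1}+\sum_jF_{j,0}\lambda^{2n+1-d_j}=(\lambda-c_0)\,u(\lambda)^2,\qquad
  \psi_1(\lambda)=\sum_jf_j\lambda^{2n+1-d_j}.
\]
Then $D_i\psi_1=\partial\psi_0/\partial c_i$ is divisible by $u$. Divide $\psi_1$ by the monic polynomial $u\in\ca_0[\lambda]$. As
the $D_i$ are $\ca_0$-linear, the $n$ coefficients of the remainder lie in $M$. Together with the $n$ coefficients of the quotient,
they form a basis of $\bigoplus_j\ca_0f_j$. Since $M$ has rank $n$, the coefficients of the remainder form a basis of $M$. Thus
$\cz_0$ is freely generated by $c_1,\dots,c_n$ and the coefficients of $\psi_1\bmod u$.

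\subsection{Horospherical contractions with a non-polynomial centre}
Let $W$ be the Weyl group. A {\it flat\/} is an intersection of root hyperplanes in $\te$, the empty intersection $\te$ included. Say
that a subspace $\ah\subset\te$ is {\it in general position\/} if it meets each flat $\gt f$ and each $\gt f^\perp\subset\te$ in the
smallest possible dimension. This is a non-empty open condition on the Grassmannian. So there are such subspaces of every dimension
that are defined over $\mathbb Q$. We use the Killing form, which is positive definite on $\te_{\mathbb Q}$; hence
$\te=\ah\oplus\ah^\perp$ for these $\ah$.

\begin{prop}\label{prop:nonpoly}
Let $\ah\subset\te$ be a rational subspace in general position with $3\le\dim\ah\le\ell-2$. For the horospherical splitting with
$\te_0=\ah$ and $\te_1=\ah^\perp$, the algebra $\cz_0$ is not a polynomial ring.
\end{prop}
\begin{proof}
Here $s=\dim\ah$. By~\eqref{eq:A0}, $J$ is the Jacobian matrix of the map $\ah\hookrightarrow\te\to\te/W$. Take $x\in\ah$, and let
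$\gt f$ be the smallest flat containing $x$. The map $\te/W_x\to\te/W$ is \'etale at the image of $x$, and the stabiliser $W_x$ has
fixed space $\gt f$. So the differential of $\te\to\te/W$ at $x$ has kernel $\gt f^\perp$.

If $\rk J(x)<s$, then $\ah\cap\gt f^\perp\ne0$. By general position, $\dim\gt f^\perp\ge\ell-s+1\ge3$, and therefore
$\dim(\ah\cap\gt f)\le s-3$. Thus the cokernel of $J:\ca_0^{\,\ell}\to\ca_0^{\,s}$ is supported in codimension at least $3$. It is
non-zero, because $J(0)=0$. Its projective dimension is then at least $3$, so $\ker J$ is not free. It remains to apply
Theorem~\ref{thm:Z0}.
\end{proof}

By Corollary~\ref{cl:horo}, $\gZ_{\langle\h_+,\h_-\rangle}$ is a polynomial ring in all these cases, although it contains the
non-polynomial algebra $\cz_0$.

\section{Complements and open problems}
\label{sect:compl}

\noindent
The following example shows that Sections~\ref{sect:null} and~\ref{sect:max} apply to more splittings than Section~\ref{sect:reg}.

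\begin{ex}\label{ex:nonreg}
Let $\g=\gt{sl}_3=\n\oplus\el\oplus\n_-$, where $\el\oplus\n$ is the stabiliser of the plane spanned by the first two basis
vectors and $\el\simeq\gt{gl}_2$ is its standard Levi subalgebra. Put $y=\diag(0,1,-1)$ and
\[
    \h=[\el,\el]\oplus\n,\qquad\rr=\bbk y\oplus\n_- .
\]
Then $\g=\h\oplus\rr$, and $\h$ is spherical because it contains $\ut$. Since $y$ is not central in $\el$, there is a Borel
subalgebra $\be'\subset\el$ with $y\notin\be'$. Then $\rr+(\be'\oplus\n)=\g$, so $\rr$ is spherical too. However, every element of
$\h^\perp=\z(\el)\oplus\n$ acts on the above plane by a scalar, and hence is not regular. By Lemma~\ref{lm:reg}, this non-degenerate
splitting has $s_0+s_\infty>\ell$.
\end{ex}

For non-regular splittings, the count of generators in the proof of Theorem~\ref{thm:main} exceeds $\bb$, and our argument for
polynomiality does not apply. The proof of Theorem~\ref{thm:quant} still gives a commutative algebra $\gC$ with
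$\gZ_\times\subset\gr\gC\subset\oZ$, but it does not show that $\cz_0$ and $\cz_\infty$ lie in $\gr\gC$.

\begin{qtn}
Is the factorial algebra $\oZ$ a polynomial ring for every non-degenerate splitting? Does it always coincide with $\Zhr$?
\end{qtn}

\begin{qtn}
For a non-degenerate splitting that is not regular, is there a commutative subalgebra of $\gU(\g)$ whose associated graded algebra
is $\oZ$?
\end{qtn}

\end{document}
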